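\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{Vol}_{\mathcal M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multiscale Dictionary Learning:\\ A Short Proof of the Non-Asymptotic Bounds}
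\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric Multi-Resolution Analysis (GMRA) builds a dictionary for a data set by partitioning it and running principal component analysis on each cell. Maggioni, Minsker and Strawn proved that, for data in a thin tube around a manifold, its error obeys finite-sample bounds that do not involve the ambient dimension. Their proof goes through local charts, Jacobian estimates, two-sided volume bounds and a matrix Bernstein inequality.

We give a short proof of their two main theorems. The geometric part rests on one integration by parts, along a vector field that preserves the tube and points into a Voronoi cell. The probabilistic part uses the defining inequality of least squares and McDiarmid's inequality. Two constants that were exponential in the intrinsic dimension become linear in it, and the error bounds for the manifold model need no spectral gap. Two assertions in the original manifold theorem are false as printed. We identify them and prove the corrected statement.
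\end{abstract}

\tableofcontents

\section{Introduction}

Data in $\R^D$ often lie near a set of much smaller dimension $d$. When that set is a plane, principal component analysis (PCA) finds it. When it is curved, one can cut the data into small cells and fit a plane to each. The centers and bases of these planes form a dictionary in which every point is approximated with $d+1$ atoms. Carried out on all levels of a tree of partitions, this is the Geometric Multi-Resolution Analysis of \citet{ACM}.

The finite-sample theory of the method is due to \citet{MMS}, whose paper we call MMS. It has two main theorems. The first (Theorem~2 there) bounds the error of the empirical GMRA under four conditions on the cells. The second (Theorem~7 there) verifies these conditions for cover tree partitions when the data fill a tube around a manifold. Neither involves $D$. Later work extended the analysis to adaptive partitions \citep{LM} and applied it to compressed sensing \citep{IKKM}.

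Most of the effort in MMS goes into the second theorem. The manifold is written locally as a graph, two derivatives of the graph are bounded, and determinant inequalities give the volume of pieces of the tube. Each cell is then placed between two balls, which yields a lower bound on its covariance. A further argument estimates the angle between the principal subspace and the tangent space.

In this paper we use instead the fact that Voronoi cells are \emph{convex}. On a convex body in $\R^d$, the supremum of an affine function is at most a multiple of $d$ times its root mean square. We show that a version of this inequality holds on a convex piece of a tube, still with $d$ in place of $D$. Applied in tangent directions, it bounds the covariance from below. Applied to the residual of a fitted plane, it turns a mean square error into a uniform one. No chart, upper bound on the volume of a ball, or angle estimate for the fitted plane is needed.

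Section~\ref{sec:gmra} recalls the construction. Section~\ref{sec:main} states the results and compares them with those of MMS, including the two corrections. Section~\ref{sec:prelim} lists the tools, and Section~\ref{sec:proofs} contains the proofs, apart from two short geometric arguments given in the Appendix.

\section{Geometric Multi-Resolution Analysis (GMRA)}\label{sec:gmra}

We begin with an informal consequence of Corollary~\ref{cor:main}. Here $\lesssim$ and $\gtrsim$ hide logarithms and constants that do not depend on $D$.

\medskip
\noindent\textbf{Statement of results.} \emph{Let $\Pi$ be comparable to the uniform distribution on a tube of radius $\sigma$ around a closed $d$-dimensional manifold, and let $\eps_0\gtrsim\sigma$ be small. From $n\gtrsim\eps_0^{-(1+d/2)}$ samples, GMRA at scale $2^{-j}\simeq\sqrt{\eps_0}$ produces a dictionary of $\lesssim\eps_0^{-d/2}$ atoms. With high probability, it represents every point of the tube by $d+1$ atoms with error $\lesssim\eps_0$.}
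\medskip

The algorithm is unchanged, and we refer to \citet{ACM} for its running time.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. Balls $B(x,r)$ are open, and $\omega_d$ is the volume of the unit ball of $\R^d$. Lebesgue measure is $\Vol$, and the volume measure of a manifold $\M$ is $\vol$. The orthogonal projection onto a subspace $V$ is $\Proj_V$, and $a\vee b=\max(a,b)$.

\subsection{Definition of the geometric multi-resolution analysis}

Let $\Pi$ be a Borel probability measure on $\R^D$, and let $\{C_{j,k}\}_k$ be a measurable partition of $\R^D$ at level $j$. Denote by $\Pi_{j,k}$ the measure $\Pi$ conditioned on $C_{j,k}$, by $\E_{j,k}$ its expectation, by $c_{j,k}$ its mean, and by $\Sigma_{j,k}$ its covariance matrix. The eigenvalues of $\Sigma_{j,k}$ are $\lambda^{j,k}_1\ge\lambda^{j,k}_2\ge\cdots$, with $\lambda^{j,k}_{D+1}=0$. Let $V_{j,k}$ be spanned by $d$ leading eigenvectors, ties being broken arbitrarily, and set
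\[
P_j(x)=c_{j,k}+\Proj_{V_{j,k}}(x-c_{j,k}),\qquad x\in C_{j,k}.
\]
The \emph{empirical GMRA} $\widehat P_j$ is defined in the same way, with $\Pi$ replaced by the empirical measure of an i.i.d.\ sample $X_1,\dots,X_n$ that is independent of the partition. Its errors are
\[
\E\|X-\widehat P_j(X)\|^2=\int\|x-\widehat P_j(x)\|^2\,d\Pi(x),\qquad
\|\Id-\widehat P_j\|_{\infty,\Pi}=\sup_{x\in\supp\Pi}\|x-\widehat P_j(x)\|.
\]

\section{Main results}\label{sec:main}

\subsection{Finite sample bounds for empirical GMRA}

Fix $j$. The following conditions, with $\theta_1,\dots,\theta_5,\alpha>0$ and $\sigma\ge0$, are required for every $k$.
\begin{description}
\item[(A1)] $\Pi(C_{j,k})\ge\theta_12^{-jd}$.
\item[(A2)] $\|x-c_{j,k}\|\le\theta_22^{-j}$ for $x\in C_{j,k}\cap\supp\Pi$.
\item[(A3)] $\lambda_d^{j,k}\ge\theta_32^{-2j}/d$ \ and \ $\sum_{l>d}\lambda_l^{j,k}\le\theta_4(\sigma^2+2^{-2(1+\alpha)j})$.
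\item[(A4)] $\|\Id-P_j\|_{\infty,\Pi}\le\theta_5(\sigma+2^{-(1+\alpha)j})$.
\item[(G)] $\lambda_{d+1}^{j,k}\le\lambda_d^{j,k}/2$.
\end{description}

\begin{remark}
In MMS, condition (A3) contains the further inequality
\begin{equation}\label{eq:gap}
\theta_4(\sigma^2+2^{-2(1+\alpha)j})\le\tfrac12\lambda_d^{j,k},
\end{equation}
which implies (G). Condition (A2) is stated there almost surely and used pointwise for the uniform bound. We do the same: the almost sure form suffices for \eqref{eq:L2}, and it gives \eqref{eq:sup} for the essential supremum.
\end{remark}

For $t>0$ put
\[
\bar n=\theta_1n2^{-jd},\qquad \kappa=\frac{d\theta_2^2}{\theta_3},\qquad K=4\kappa+1,\qquad
\Delta=\theta_22^{-j}\sqrt{\frac{10(t+2)}{\bar n}}.
\]

\begin{theorem}\label{thm:FSB}
Assume {\rm(A1)--(A3)}. With probability at least $1-\theta_1^{-1}2^{jd}(e^{-t}+e^{-\bar n/8})$,
\begin{equation}\label{eq:L2}
\E\|X-\widehat P_j(X)\|^2\le2\theta_4\big(\sigma^2+2^{-2(1+\alpha)j}\big)+K\Delta^2.
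\end{equation}
If {\rm(A4)} and {\rm(G)} also hold, then on the same event
\begin{equation}\label{eq:sup}
\|\Id-\widehat P_j\|_{\infty,\Pi}\le\theta_5\big(\sigma+2^{-(1+\alpha)j}\big)+K\Delta.
\end{equation}
\end{theorem}

This contains Theorem~2 of MMS. That theorem has stronger hypotheses and a larger failure probability. When its constant $c_1$ is written out, it has $2\Lambda^2$ and $\Lambda$ in place of $K\Delta^2$ and $K\Delta$, where
\[
\Lambda=\sqrt2\,(12\kappa+4)\,\theta_22^{-j}\sqrt{\frac{t+\log(4\kappa^2\vee8)}{\bar n}}.
\]
Since $\log 8>2$ and $K\ge1$, we have $K\Delta\le\Lambda$ and $K\Delta^2\le\Lambda^2$.

\subsection{Distributions concentrated near smooth manifolds}

Let $\M\subset\R^D$ be a compact $C^2$ submanifold of dimension $d\ge1$ without boundary, and let $\M_r$ be the set of points at distance less than $r$ from it. The \emph{reach} $\tau$ is the largest $r$ such that every $x\in\M_r$ has a unique nearest point $\pi(x)$ in $\M$.

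\begin{definition}
Let $0<\sigma<\tau$. The measure $\Pi$ satisfies the \emph{$(\tau,\sigma)$-model assumption} if it has a density with respect to the uniform distribution $U_{\M_\sigma}$ on $\M_\sigma$, with values in an interval $[\phi_1,\phi_2]\subset(0,\infty)$.
\end{definition}

The partition comes from a cover tree \citep{BKL} built on a sample from $\Pi$. We use two properties of the nodes $a_{j,k}$ at level $j$, which are sample points. They are more than $2^{-j}$ apart, and every sample point is within $2^{-j+1}$ of one of them. The sets $C_{j,k}$ are their Voronoi cells, with ties resolved in favor of the smallest index. Put $\beta(s)=\vol(\M)/(\omega_ds^d)$.

\begin{theorem}\label{thm:MFD}
Let $\Pi$ satisfy the $(\tau,\sigma)$-model assumption. Build the cover tree on $n$ i.i.d.\ samples, and let $\eps,t>0$ satisfy
\begin{equation}\label{eq:n}
n\ge\frac1{\phi_1}\Big(\frac{\tau+\sigma}{\tau-\sigma}\Big)^d\beta(\eps/4)\big(\log\beta(\eps/8)+t\big).
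\end{equation}
With probability at least $1-e^{-t}$, conditions {\rm(A1)--(A4)} hold for all $j\in\mathbb Z_+$ with $8(\sigma\vee\eps)<2^{-j}<\tau/24$. The constants are $\alpha=1$ and
\begin{gather*}
\theta_1=\frac{\phi_1\,\omega_d}{2^{3d}\vol(\M)}\Big(\frac{\tau-\sigma}{\tau+\sigma}\Big)^d,\qquad
\theta_2=5,\qquad
\theta_3=\frac{\phi_1/\phi_2}{2^{12}\,d},\\
\theta_4=2\vee\frac{25}{\tau^2},\qquad
\theta_5=100\,d\,\sqrt{\phi_2/\phi_1}\,\Big(1\vee\frac4\tau\Big).
\end{gather*}
\end{theorem}

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:MFD}, fix such a $j$ and compute $\widehat P_j$ from a second, independent sample of size $n$. Then \eqref{eq:L2} and \eqref{eq:sup} both hold with probability at least $1-e^{-t}-\theta_1^{-1}2^{jd}(e^{-t}+e^{-\bar n/8})$, whether or not {\rm(G)} is satisfied.
\end{corollary}

The informal statement of Section~\ref{sec:gmra} follows by taking $2^{-j}\simeq\sqrt{\eps_0}$, $\eps=2^{-j}/9$ and $t\simeq\log(1/\eps_0)$.

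\subsection{Connections to previous work and further remarks}

\paragraph{Comparison with Theorem 7 of MMS.}
That theorem assumes \eqref{eq:n} for some $\eps<\sigma$ (so that $\sigma>0$), with both values of $\beta$ enlarged by cosine factors. It covers the levels with $2^{-j}>8\sigma$ and $3\cdot2^{-j}+\sigma<\tau/8$. These hypotheses imply ours. Its constants are $\theta_1$ with $2^{4d}$ in place of $2^{3d}$, and
\[
\theta_2=12,\qquad \theta_3=\frac{\phi_1/\phi_2}{2^{4d+8}(1+\sigma/\tau)^d},\qquad \theta_4=2\vee\frac{648}{\tau^2}.
\]
Each of ours is at least as good. Its $\theta_5$ does not involve $\phi_1$ or $\phi_2$, and it is at least
\[
\Big(2\vee\frac{36}\tau\Big)\,96\sqrt{2d}\,\big(1+(25/71)^2\big)^{d/4}\ge100\,d\,\Big(1\vee\frac{18}\tau\Big),
\]
because $(1+(25/71)^2)^{d/2}\ge d/7$. Thus Theorem~\ref{thm:MFD} gives everything asserted there, with two exceptions: the inequality \eqref{eq:gap}, and the absence of the factor $\sqrt{\phi_2/\phi_1}$ from $\theta_5$. Both assertions are false in general.

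\emph{The inequality \eqref{eq:gap}.} The proof in MMS does not address it. By \eqref{eq:cell} below, $d\lambda_d^{j,k}\le\tr\Sigma_{j,k}<6\cdot2^{-2j}$. Since $\theta_4\ge2$, inequality \eqref{eq:gap} fails for $j=0$ and $d\ge2$, and at every level when $\sigma=2^{-j}/9$ and $d>121$. It does follow from (A3) under the added hypothesis $\theta_4(\sigma^2+2^{-4j})\le\theta_32^{-2j}/(2d)$. Corollary~\ref{cor:main} shows that the error bounds hold without it.

\emph{The constant $\theta_5$.} The lemma behind (A4) in MMS concerns the uniform distribution, for which we recover the printed constant. In general, some dependence on $\phi_2/\phi_1$ is necessary. Let $\M$ be the unit circle in $\R^2$, fix a large $j$, and put $\sigma=2^{-2j}$. For small $\gamma>0$, let $\Pi=(1-\gamma)U_R+\gamma U_{\M_\sigma}$, where $U_R$ is uniform on $R=(1-\frac\sigma2,1+\frac\sigma2)\times(0,\gamma)$. The number of cells is bounded in terms of $j$, so some cell holds a share of $R$ that is bounded below independently of $\gamma$ and of the sample. On that cell the first coordinate has variance bounded below, and the second has mean square $O(\gamma)$. Hence the fitted line tends to the horizontal axis as $\gamma\to0$. For large $n$, by \eqref{eq:cell}, the cell contains an arc of $\M$ of length $2^{-j}/2$ close to $(1,0)$. So $\|\Id-P_j\|_{\infty,\Pi}\ge2^{-j}/6$ for small $\gamma$, and (A4) forces $\theta_5\ge2^j/12$.

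\paragraph{Sources of the argument.}
For Theorem~\ref{thm:FSB}, the use of McDiarmid's inequality for second moments goes back to \citet{STC}; see also \citet{ZB}. The least squares argument under a gap is that of \citet[Proposition~2.2]{RW}, which simplifies an analysis of \citet{BBZ}. The gap-free bound \eqref{eq:L2} is a small variation on it. Finer oracle inequalities for sub-Gaussian data are given by \citet{RW} and \citet{MW}.

For Theorem~\ref{thm:MFD}, Proposition~\ref{prop:reach} is standard \citep{Federer,NSW}, and similar arguments appear in \citet{WM}. Lemma~\ref{lem:vol} combines the Jacobian in the tube formula of \citet{Weyl} with a penalized minimization in the manner of \citet{Ekeland}. The covering step and the inner and outer balls of a cell are as in \citet{NSW} and MMS. The flat case of Lemma~\ref{lem:key} is, up to constants, the bound of \citet[Theorem~4.1]{KLS} on the radius of an isotropic convex body. Our vector field is the tangential part of the radial field, familiar from the monotonicity formula \citep{Allard}.

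What appears to be new is the extension of the convex body inequality to tubes, and its use for (A3) and (A4). Other analyses of local PCA that we know \citep{KM,AL,LON} work on a ball and compare it with a piece of the tangent plane.

\section{Preliminaries}\label{sec:prelim}

We use two probability inequalities. McDiarmid's inequality \citep{McD} concerns a function $F$ of $m$ independent variables that changes by at most $b$ when one variable is changed. It states that $F\le\E F+b\sqrt{mt/2}$ with probability at least $1-e^{-t}$. Chernoff's bound states that a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.

From \citet[Theorems~3.1 and~4.8]{Federer} we take the coarea formula and two basic properties of the reach. The map $\pi:\M_\tau\to\M$ is continuous, and its fibers are
\begin{equation}\label{eq:fiber}
\pi^{-1}(y)=\{y+\xi:\ \xi\perp T_y\M,\ \|\xi\|<\tau\}.
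\end{equation}
For $x\in\M_\tau$, let $p_x$ be the orthogonal projection onto $T_{\pi(x)}\M$, and let $q_x=I-p_x$.

\begin{proposition}\label{prop:reach}
Let $y,z\in\M$, and let $x$ be at distance $\rho<\tau$ from $\M$.
\begin{enumerate}
\item[i.] $\|q_y(z-y)\|\le\|z-y\|^2/(2\tau)$.
\item[ii.] The map $\pi$ is $C^1$, and $D\pi(x)=(I-A)^{-1}p_x$ for a symmetric operator $A$ on $T_{\pi(x)}\M$ with $\|A\|\le\rho/\tau$.
\item[iii.] The derivative of $x\mapsto p_x$ in a direction $v\in\R^D$ satisfies $\|\partial_vp_x\|\le\|p_xv\|/(\tau-\rho)$.
\item[iv.] If $\|y-z\|\le\tau/8$, then $\|p_y-p_z\|\le2/15$.
\end{enumerate}
\end{proposition}

\noindent The proof is in the Appendix.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Overview of the proofs}

Throughout, $h=2^{-j}$. For Theorem~\ref{thm:FSB}, one concentration inequality controls the mean and the covariance of a cell together. Both error bounds then follow from the fact that the empirical plane fits the sample at least as well as the population plane does.

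For Theorem~\ref{thm:MFD}, a lower bound on the mass of small balls gives (A1) and (A2). The rest comes from Lemma~\ref{lem:key}, which bounds the value of an affine function at a point deep inside a cell by its root mean square on the cell. The ambient dimension drops out of that lemma because the field $p_x(w-x)$ contracts only $d$ directions.

\subsection{Proof of Theorem~\ref{thm:FSB}}

Fix a cell and drop the indices $j,k$. Let $r=\theta_2h$, so that $r^2/\lambda_d\le\kappa$. Write $p,\hat p$ for the orthogonal projections onto $V,\widehat V$, and put $q=I-p$, $\hat q=I-\hat p$, $b=\hat c-c$ and $\Gamma=\widehat\Sigma-\Sigma$.

\paragraph{Concentration.}
By (A1) and Chernoff's bound, the number $m$ of samples in the cell is at least $\bar n/2$, except with probability $e^{-\bar n/8}$. Condition on the indices of these samples, which are then i.i.d.\ with law $\Pi_{j,k}$. Set $Y_i=(X_i-c)/r$. The vectors $W_i=(Y_iY_i^T,Y_i)$ have Euclidean norm at most $\sqrt2$. Let $\zeta$ be the distance from their average to its expectation. Then $\E\zeta^2\le2/m$, and changing one sample changes $\zeta$ by at most $2\sqrt2/m$. By McDiarmid's inequality, except with probability $e^{-t}$,
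\[
\zeta\le\frac{\sqrt2+2\sqrt t}{\sqrt m}\le\sqrt{\frac{5(t+2)}m}\le\frac\Delta r.
\]
We have $b=\frac rm\sum Y_i$ and $\widehat\Sigma=\frac{r^2}m\sum Y_iY_i^T-bb^T$, with $\|bb^T\|_F\le r\|b\|$. Therefore
\begin{equation}\label{eq:conc}
\|b\|\le\Delta,\qquad\|\Gamma\|_F\le\sqrt2\,r\Delta.
\end{equation}
There are at most $2^{jd}/\theta_1$ cells, so \eqref{eq:conc} holds in all of them with the stated probability.

\paragraph{Least squares.}
Let $s^2=d-\tr(p\hat p)=\|p\hat q\|_F^2=\|q\hat p\|_F^2$. The two terms of $p-\hat p=p\hat q-q\hat p$ act on orthogonal subspaces and have orthogonal ranges. Hence $\|p-\hat p\|\le s$ and $\|p-\hat p\|_F=\sqrt2\,s$. The definition of $\hat p$ gives $\tr\widehat\Sigma\hat p\ge\tr\widehat\Sigma p$, and so
\begin{equation}\label{eq:basic}
\tr\Sigma\hat q-\tr\Sigma q=\tr\Sigma(p-\hat p)\le\tr\Gamma(\hat p-p)\le2r\Delta s.
\end{equation}

Since $\Sigma\succeq\lambda_dp$, we have $\lambda_ds^2\le\tr\Sigma\hat q$. Thus
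\[
2r\Delta s\le\tfrac12\lambda_ds^2+2r^2\Delta^2/\lambda_d\le\tfrac12\tr\Sigma\hat q+2\kappa\Delta^2,
\]
and \eqref{eq:basic} yields $\tr\Sigma\hat q\le2\tr\Sigma q+4\kappa\Delta^2$. On the cell, $x-\widehat P_j(x)=\hat q(x-c)-\hat qb$. It follows that
\begin{equation}\label{eq:percell}
\E_{j,k}\|x-\widehat P_j(x)\|^2=\tr\Sigma\hat q+\|\hat qb\|^2\le2\sum_{l>d}\lambda_l+K\Delta^2.
\end{equation}
Averaging over the cells proves \eqref{eq:L2}.

Now assume (G). Since $\Sigma p\succeq\lambda_dp$ and $\Sigma q\preceq\lambda_{d+1}q$,
\[
\tr\Sigma(p-\hat p)=\tr(\Sigma p\hat q)-\tr(\Sigma q\hat p)\ge(\lambda_d-\lambda_{d+1})s^2\ge\tfrac12\lambda_ds^2.
\]
With \eqref{eq:basic}, this gives $s\le4r\Delta/\lambda_d$. For $x\in C_{j,k}\cap\supp\Pi$ we conclude that
\[
\|P_j(x)-\widehat P_j(x)\|=\|(p-\hat p)(x-c)-\hat qb\|\le sr+\Delta\le K\Delta.
\]
Adding (A4) proves \eqref{eq:sup}.\qed

\subsection{Proof of Theorem~\ref{thm:MFD}}

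\subsubsection{Volume bounds}

Only lower bounds on balls are needed. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:vol}
Let $z\in\M$, $0<s\le\tau/8$ and $G=\M\cap B(z,s)$. Then
\[
\vol(G)\ge\omega_d(s/2)^d,\qquad
\Pi\big(\pi^{-1}(G)\big)\ge\phi_1\Big(\frac{\tau-\sigma}{\tau+\sigma}\Big)^d\frac1{\beta(s/2)}.
\]
\end{lemma}

\subsubsection{Affine functions on a convex piece of the tube}

For a bounded open set $\Omega\ne\emptyset$, let $\E_\Omega$ denote the average over $\Omega$ with respect to Lebesgue measure, and let $\|f\|_\Omega=(\E_\Omega f^2)^{1/2}$.

\begin{lemma}\label{lem:key}
Let $\sigma\le\tau/2$, let $C\subset\R^D$ be open and convex, and let $\Omega=C\cap\M_\sigma$ be nonempty. Let $w\in\R^D$ and put $\nu(x)=q_x(w-x)$. Suppose that $\Omega\subset B(w,\tau/2)$ and that, for some $\rho>0$,
\[
B(w,\rho)\subset C\qquad\text{and}\qquad\|\nu\|\le\rho\ \text{ on }\Omega.
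\]
Then every affine function $f$ with gradient $u\neq0$ satisfies
\[
|f(w)|\le4d\,\|f\|_\Omega+\tfrac32\eta,\qquad\text{where }\ \eta=\sup_\Omega|\ip u\nu|.
\]
\end{lemma}

\begin{proof}
Consider the $C^1$ vector field
\[
Z(x)=p_x(w-x)=w-\nu(x)-x,\qquad x\in\M_\tau.
\]
It is orthogonal to $x-\pi(x)$, the gradient of half the squared distance to $\M$. Its flow $\Psi_s$ therefore preserves that distance and exists for all times. If a trajectory $x(\cdot)$ stays in $\Omega$ during $[0,s)$, then
\[
x(s)=e^{-s}x(0)+\int_0^se^{s'-s}\big(w-\nu(x(s'))\big)\,ds'.
\]
This is an average of points of $\overline C$ that puts positive weight on the interior point $x(0)$, so $x(s)\in C$. Hence no trajectory leaves $\Omega$, and $\Psi_s(\Omega)\subset\Omega$ for $s\ge0$. For a smooth $g\ge0$ it follows that $\int_\Omega(g\circ\Psi_s)\det D\Psi_s\le\int_\Omega g$. Differentiating at $s=0$ gives
\[
\E_\Omega\ip{\nabla g}Z\le-\E_\Omega(g\dv Z).
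\]

Next, $\partial_vZ=(\partial_vp_x)(w-x)-p_xv$. On $\Omega$ the first term has norm at most $\|p_xv\|$, by Proposition~\ref{prop:reach}(iii). So $\partial_vZ=0$ for normal $v$, and $\|\partial_vZ\|\le2\|v\|$ for tangent $v$. Thus $|\dv Z|\le2d$, and
\begin{equation}\label{eq:ibp}
\E_\Omega\ip{\nabla g}Z\le2d\,\E_\Omega g.
\end{equation}

Let $\varsigma>0$ be the standard deviation of $f$ on $\Omega$, and let $f_0=f-\E_\Omega f+\varsigma$. Then $\E_\Omega f_0=\varsigma$, $\E_\Omega f_0^2=2\varsigma^2$, and $\ip uZ=f_0(w)-f_0-\ip u\nu$. With $g=f_0^2/2$, inequality \eqref{eq:ibp} and the Cauchy--Schwarz inequality give
\[
\varsigma f_0(w)-2\varsigma^2-\sqrt2\,\varsigma\eta\le2d\varsigma^2.
\]
Hence $f(w)\le\E_\Omega f+(2d+1)\varsigma+\sqrt2\,\eta\le4d\|f\|_\Omega+\frac32\eta$. The same applies to $-f$.
\end{proof}

\subsubsection{Putting the bounds together}

We may assume that some level satisfies $8(\sigma\vee\eps)<h<\tau/24$.

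\paragraph{The good event.}
Choose a maximal set of points $z_i\in\M$ at mutual distances at least $\eps/2$. The balls $B(z_i,\eps/4)$ are disjoint, so by Lemma~\ref{lem:vol} there are at most $\beta(\eps/8)$ of them. By the same lemma and \eqref{eq:n}, each set $\pi^{-1}(\M\cap B(z_i,\eps/2))$ misses the sample with probability at most $e^{-t}/\beta(\eps/8)$. So with probability at least $1-e^{-t}$, each of these sets contains a sample point. Every point of $\supp\Pi=\overline{\M_\sigma}$ is then within $2\sigma+\eps$ of the sample. The rest of the proof is deterministic and applies to all admissible $j$.

\paragraph{The shape of a cell.}
Fix a cell with node $a$, and let $z=\pi(a)$. Let $C$ be its interior, which is convex, and put $\Omega=C\cap\M_\sigma$ and $S=C_{j,k}\cap\supp\Pi$. The nodes are $h$-separated, and each point of $\supp\Pi$ is within $2h+2\sigma+\eps$ of a node. Hence
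\begin{equation}\label{eq:cell}
\M_\sigma\cap\pi^{-1}\big(\M\cap B(z,h/4)\big)\subset B(a,h/2)\subset C,\qquad S\subset B(a,19h/8).
\end{equation}
The first part and Lemma~\ref{lem:vol} give (A1). The second shows that $S$ has diameter less than $5h$, which gives (A2).

For $x,x'\in S$ we have $\|\pi(x)-z\|<21h/8<\tau/8$ and $\|\pi(x)-\pi(x')\|<5h$. Put
\[
\delta=\sigma+\frac{7h^2}{2\tau}<\frac{13h}{48}.
\]
Proposition~\ref{prop:reach}(i) then gives
\begin{equation}\label{eq:flat}
\|q_z(x-z)\|\le\delta,\qquad\|q_x(z-x)\|\le\delta,\qquad\|q_x(x'-x)\|\le4\delta.
\end{equation}
Finally, put $\chi=\sqrt{\phi_2/\phi_1}$. The measure $\Pi_{j,k}$ dominates $\chi^{-2}$ times the uniform distribution on $\Omega$, so
\begin{equation}\label{eq:dens}
\|f\|_\Omega^2\le\chi^2\,\E_{j,k}f^2\qquad\text{for every affine }f.
\end{equation}
All points $w$ used below are within $5h<\tau/2$ of every point of $\Omega$, as Lemma~\ref{lem:key} requires.

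\paragraph{Condition (A3).}
The principal plane fits at least as well as $z+T_z\M$. So by \eqref{eq:flat},
\begin{equation}\label{eq:tail}
\sum_{l>d}\lambda_l^{j,k}=\E_{j,k}\|x-P_j(x)\|^2\le\delta^2\le\theta_4(\sigma^2+h^4).
\end{equation}

For the lower bound, let $u\in T_z\M$ be a unit vector and let $w=z\pm hu/8$. Since $u\perp a-z$, we have $\|w-a\|<\sqrt2\,h/8<3h/16$, and so $B(w,5h/16)\subset C$. For $x\in\Omega$, Proposition~\ref{prop:reach}(iv) gives $\|q_xu\|\le2/15$. Therefore
\[
\|\nu(x)\|\le\delta+\frac h{60}<\frac{5h}{16},\qquad
|\ip u{\nu(x)}|=|\ip{q_xu}{\nu(x)}|\le\frac2{15}\cdot\frac{5h}{16}=\frac h{24}.
\]
The function $f(x)=\ip u{x-c_{j,k}}$ has absolute value at least $h/8$ at one of the two points $w$. Lemma~\ref{lem:key} gives $h/8\le4d\|f\|_\Omega+h/16$, that is, $\|f\|_\Omega\ge h/(64d)$. By \eqref{eq:dens},
\[
\ip u{\Sigma_{j,k}u}\ge\frac{h^2}{2^{12}d^2\chi^2}=\frac{\theta_3h^2}d.
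\]
This holds for all unit vectors of a $d$-dimensional space, so $\lambda_d^{j,k}\ge\theta_3h^2/d$.

\paragraph{Condition (A4).}
We claim that every affine $f$ with unit gradient satisfies
\begin{equation}\label{eq:affine}
|f(x')|\le12d\,\|f\|_\Omega+80\delta,\qquad x'\in S.
\end{equation}
If $\delta>h/16$, this is immediate, because $\inf_\Omega|f|\le\|f\|_\Omega$ and $S$ has diameter less than $5h<80\delta$. Otherwise, let $w$ be either $a$ or $w'=(a+x')/2$. Then $B(w,h/4)\subset C$ by convexity, and $\|\nu\|\le4\delta\le h/4$ on $\Omega$ by \eqref{eq:flat}. Lemma~\ref{lem:key} gives $|f(w)|\le4d\|f\|_\Omega+6\delta$ at both points. The claim follows from $f(x')=2f(w')-f(a)$.

Let $P$ be the orthogonal projection onto any affine subspace. Apply \eqref{eq:affine} and \eqref{eq:dens} to $f(x)=\ip u{x-P(x)}$, where $u$ is a unit vector normal to the subspace, and take the supremum over $u$. This gives
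\begin{equation}\label{eq:L2toSup}
\sup_{x\in S}\|x-P(x)\|\le12d\chi\big(\E_{j,k}\|x-P(x)\|^2\big)^{1/2}+80\delta.
\end{equation}
For $P=P_j$ on the cell, \eqref{eq:tail} bounds the right side by $92d\chi\delta\le\theta_5(\sigma+h^2)$. This is (A4), and Theorem~\ref{thm:MFD} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition on a first sample in the good event. The bounds \eqref{eq:L2} and \eqref{eq:percell} did not use (G). By \eqref{eq:percell} and \eqref{eq:tail}, the mean square error of $\widehat P_j$ on each cell is at most $2\delta^2+K\Delta^2$. Then \eqref{eq:L2toSup} gives
\[
\|\Id-\widehat P_j\|_{\infty,\Pi}\le(12\sqrt2+80)\,d\chi\delta+12d\chi\sqrt K\,\Delta\le\theta_5(\sigma+h^2)+K\Delta,
\]
because $K\ge\kappa=25\cdot2^{12}d^2\chi^2\ge(12d\chi)^2$.
\end{proof}

\appendix
\section*{Appendix: Proofs of the geometric proposition and lemma}
\addcontentsline{toc}{section}{Appendix: Proofs of the geometric proposition and lemma}

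\begin{proof}[Proof of Proposition~\ref{prop:reach}]
Let $\xi$ be a unit normal vector at $y$, and let $0<s<\tau$. By \eqref{eq:fiber}, $\|z-y-s\xi\|^2\ge s^2$, that is, $\ip\xi{z-y}\le\|z-y\|^2/(2s)$. Letting $s\to\tau$ gives (i).

For a normal vector $\xi$ at $y$, let $A_\xi$ be the shape operator. It is the symmetric operator on $T_y\M$ with $\ip{A_\xi v}v=\ip\xi{\gamma''(0)}$ for all $C^2$ curves $\gamma$ in $\M$ with $\gamma(0)=y$ and $\gamma'(0)=v$. Part (i), with $z=\gamma(s)$ and $s\to0$, gives $\|A_\xi\|\le\|\xi\|/\tau$. Along $\M$, the derivative $\partial_vp_y$ is symmetric, exchanges the tangent and normal spaces, and maps $\xi$ to $A_\xi v$ (Weingarten's formula). Hence
\begin{equation}\label{eq:dp}
\|\partial_vp_y\|\le\|v\|/\tau,\qquad v\in T_y\M.
\end{equation}

The point $y=\pi(x)$ solves $p_y(x-y)=0$. The linearization of this equation is $p_y\dot x=(I-A_{x-y})\dot y$, and $\|A_{x-y}\|\le\rho/\tau<1$. The implicit function theorem and the continuity of $\pi$ give (ii). Part (iii) follows from (ii), \eqref{eq:dp} and the chain rule. For (iv), integrate (iii) along the segment from $y$ to $z$. There $\rho\le\tau/16$, so $\|p_y-p_z\|\le(\tau/8)/(15\tau/16)=2/15$.
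\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
Let $v\in T_z\M$ with $\|v\|<s/2$, and let $y$ minimize
\[
F(y)=2\|v-p_z(y-z)\|+\|y-z\|
\]
over $\M$. Then $\|y-z\|\le F(z)<s$, so $y\in G$. Suppose that $u=v-p_z(y-z)$ is nonzero. Since $u\in T_z\M$, Proposition~\ref{prop:reach}(iv) gives $\|p_yu\|\ge\frac{13}{15}\|u\|$. Move $y$ along $\M$ at unit speed in the direction of $p_yu$. The first term of $F$ decreases at rate $2\|p_yu\|/\|u\|>1$, and the second increases at rate at most $1$. This contradicts minimality, so $u=0$. Thus the image of $G$ under the $1$-Lipschitz map $y\mapsto p_z(y-z)$ contains a $d$-dimensional ball of radius $s/2$, which proves the first bound.

By Proposition~\ref{prop:reach}(ii), the Jacobian $\det(I-A)^{-1}$ of $\pi$ on $\M_\sigma$ lies between $(1+\sigma/\tau)^{-d}$ and $(1-\sigma/\tau)^{-d}$. By \eqref{eq:fiber}, the fibers of $\pi$ in $\M_\sigma$ are $(D-d)$-dimensional balls of radius $\sigma$. The coarea formula therefore gives
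\begin{align*}
\Vol\big(\M_\sigma\cap\pi^{-1}(G)\big)&\ge(1-\sigma/\tau)^d\,\omega_{D-d}\,\sigma^{D-d}\vol(G),\\
\Vol(\M_\sigma)&\le(1+\sigma/\tau)^d\,\omega_{D-d}\,\sigma^{D-d}\vol(\M).
\end{align*}
Dividing, and using $\Pi\ge\phi_1U_{\M_\sigma}$, proves the second bound.
\end{proof}

\end{document}
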